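# Compact components in relative character varieties of punctured spheres: the list of groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the pairs $(G,s)$, with $G$ a connected linear simple Lie group, for which some relative $G$-character variety of the $s$-punctured sphere has a compact connected component. Nothing is assumed on the boundary holonomy. This completes a theorem of Tholozan and Toulisse on classical Hermitian groups. With four punctures or more, compactness forces every simple closed curve, peripheral or not, to have elliptic image. With three punctures it does not, and compact components exist for every simple group $\mathrm{SO}_0(a,b)$, even when there is no compact Cartan subgroup.

The proofs use Higgs bundles, bending deformations and the action of the pure braid group.

## 1. Introduction

Let $\Gamma=\langle c_1,\dots,c_s\mid c_1\cdots c_s=1\rangle$ be the fundamental group of the sphere with $s\ge3$ punctures. Let $G$ be a connected, linear, non-compact Lie group with simple Lie algebra. For $g\in G$, let $C(g)$ be the set of elements whose semisimple part is conjugate to that of $g$. Following [TT], the *relative character variety* of type $h\in G^s$ is
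$$\mathfrak X_h=\{\rho:\Gamma\to G\mid \rho(c_i)\in C(h_i)\text{ for all }i\}/\!/G .$$

These spaces can have compact components. For $\mathrm{PSL}(2,\mathbb R)$ this was found by Benedetto–Goldman [BG] when $s=4$, and by Deroin–Tholozan [DT] for all $s$. Mondello [Mo] recovered the components with Higgs bundles.

Tholozan and Toulisse [TT, Theorem 1] then constructed compact components containing a Zariski dense representation, for all $s\geq 3$, in $\mathrm{SU}(p,q)$, $\mathrm{Sp}(2p,\mathbb R)$ and $\mathrm{SO}^*(2p)$. Feng and Zhang [FZ] did the same for $\mathrm{SO}_0(2,q)$. Wu [Wu] obtained compact components for $\mathrm U(p,q)$ from local systems of minimal energy. The classification problem is discussed in [Ma, §1.4].

Here we find the exact range of validity of the theorem of Tholozan and Toulisse.

**Theorem 1.** *The following are equivalent:*

1. *some relative character variety $\mathfrak X_h$ has a compact connected component;*
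2. *some $\mathfrak X_h$, with all $h_i$ regular semisimple, has a compact connected component containing a Zariski dense representation;*
3. *$s\le s(G)$, where $s(G)$ is given by the table below.*

| $G$, up to isogeny | $s(G)$ |
|---|---|
| Hermitian groups | $\infty$ |
| $\mathrm{SO}_0(2p,q)$ with $p\ge2$, $q\ge 2p-1$ | $\max\big(4,\ 2+\lfloor \frac{q}{2p-2}\rfloor\big)$ |
| $F_{4(4)},\ E_{6(2)},\ E_{7(-5)},\ E_{8(-24)}$ | $4,\ 6,\ 8,\ 9$ |
| all other $\mathrm{SO}_0(a,b)$; $\ \mathrm{Sp}(p,q),\ G_{2(2)},\ F_{4(-20)},\ E_{7(7)},\ E_{8(8)}$ | $3$ |
| $\mathrm{SL}(d,\mathbb R)$ with $d=3$ or $d\ge5$; $\ \mathrm{SL}(d,\mathbb H)$ with $d\ge3$; $\ E_{6(6)},\ E_{6(-26)}$; complex groups other than $\mathrm{SL}(2,\mathbb C)$ | $2$ |

The groups of the last row thus have no compact component at all.

*Remark 1.1.* Some authors prescribe the conjugacy class of $\rho(c_i)$ instead of $C(h_i)$. The two conventions agree when $h_i$ is regular semisimple. We make no claim about the smaller varieties attached to singular conjugacy classes.

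Lying in a compact component is an open condition on a representation. For existence it therefore suffices to find one isolated point in some $\mathfrak X_h$, and we construct reducible ones. For non-existence we may assume that the representation is generic. To use Higgs bundles we then need to know that its boundary holonomy is *elliptic*, meaning that all eigenvalues have modulus $1$. This is part of our second result. It shows that the first property in [TT, Theorem 2] holds in every compact component when $s\ge4$, and can fail when $s=3$.

**Theorem 2.**

1. *If $s\ge4$, a representation in a compact component of any $\mathfrak X_h$ sends every simple closed curve, peripheral or not, to an elliptic element.*
2. *If $s=3\le s(G)$, one can take $h_3$ non-elliptic in Theorem 1(2). For $\mathrm{SO}_0(a,b)$ with $a$ and $b$ odd, one can take all three $h_i$ non-elliptic.*

### Structure of the article

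Section 2 fixes notation. Section 3 constructs the compact components. Section 4 proves Theorem 2 and treats the last row of the table. Section 5 describes a generic Higgs bundle in a compact component when $s\geq 4$. Section 6 deduces the upper bounds on $s$, which completes the proof of Theorem 1.

## 2. Character varieties and Higgs bundles

### 2.1. Relative character varieties

The quotients $\mathfrak X=\mathrm{Hom}(\Gamma,G)/\!/G$ and $G/\!/G$ are locally compact semialgebraic spaces [RS]. The $\mathfrak X_h$ are the fibres of the boundary map $b:\mathfrak X\to(G/\!/G)^s$, and each has finitely many components. Let $\Omega\subset\mathrm{Hom}(\Gamma,G)\cong G^{s-1}$ be the set of representations whose class lies in a compact component of a fibre.

**Lemma 2.1.** *The set $\Omega$ is open.*

*Proof.* A compact component $C$ of a fibre has a compact neighbourhood $D$ in $\mathfrak X$ which meets this fibre only in $C$. The compact set $b(\partial D)$ does not contain $b(C)$. So the fibre through a point close to $C$ avoids $\partial D$, and the component of that point is contained in $D$. ∎

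Almost every representation is Zariski dense and has regular semisimple boundary holonomy. Hence (1) and (2) in Theorem 1 are both equivalent to $\Omega\ne\emptyset$. This way of obtaining Zariski density is taken from [TT, §5.1].

An isogeny $G\to G'$ presents $\mathfrak X(G')$ as the quotient of $\mathfrak X(G)$ by a finite group, and the preimage of a fibre of $b$ is a finite union of fibres. The condition $\Omega\neq\emptyset$ therefore depends only on the Lie algebra of $G$.

### 2.2. Gradings

Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the complexified Cartan decomposition. Let $K$ be the complexified maximal compact subgroup and $\langle\cdot,\cdot\rangle$ a positive multiple of the Killing form.

Suppose that $G$ has a compact Cartan subgroup, with complexified Lie algebra $\mathfrak t\subset\mathfrak k$. Given a system of positive roots, let $\xi\in\mathfrak t$ take the value $0$ on compact simple roots and $1$ on the other simple roots. We call the decomposition $\mathfrak g=\bigoplus\mathfrak g_j$ into eigenspaces of $\xi$ an *adapted grading*. Its *depth* is the largest $j$ with $\mathfrak g_j\ne0$. Put $r_j=\dim\mathfrak g_j$ and
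$$\mathfrak n=\mathfrak g_1\oplus\mathfrak g_3\oplus\cdots\subset\mathfrak p,\qquad \mathfrak m=\mathfrak g_2\oplus\mathfrak g_4\oplus\cdots\subset\mathfrak k,\qquad \mathfrak u=\mathfrak n\oplus\mathfrak m .$$
The Lie algebra $\mathfrak u$ is generated by $\mathfrak g_1$. We write $G_0\subset K$ for the centralizer of $\xi$.

Hermitian groups have an adapted grading of depth $1$. The groups $G_{2(2)}$, $F_{4(4)}$, $E_{6(2)}$, $E_{7(-5)}$, $E_{8(-24)}$ have the *contact grading*, for which $\xi$ is the coroot of the highest root $\tilde\alpha$. It has depth $2$ and $r_2=1$. Normalizing $\langle\tilde\alpha,\tilde\alpha\rangle=2$, any roots $\beta,\gamma$ of $\mathfrak g_1$ satisfy
$$\langle\beta,\tilde\alpha\rangle=1,\qquad\text{and}\qquad \langle\beta,\gamma\rangle\ge0\ \text{ unless }\ \beta+\gamma=\tilde\alpha. \tag{2.1}$$

When a rational element $\mu\in\mathfrak t$ has been fixed, $W^{\ge t}$ denotes the sum of the eigenspaces of $\mu$ in a representation $W$ with eigenvalue at least $t$. We define $W^{>t}$ and $W^{\le t}$ in the same way.

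### 2.3. Higgs bundles

Set $n=s-2$. Let $X$ be the orbifold $\mathbb{CP}^1$ with cone points $x_1,\dots,x_s$ of a large and sufficiently divisible order $N$. Its fundamental group is $\Gamma_N=\Gamma/\langle\!\langle c_i^N\rangle\!\rangle$, and its canonical bundle is denoted by $\mathcal K$. Bundles on $X$ are equivariant bundles on a closed Galois cover, or equivalently parabolic bundles with weights in $\frac1N\mathbb Z$.

The local sections of a vector bundle $\mathcal V$ on $X$ form an ordinary bundle $|\mathcal V|$ on $\mathbb{CP}^1$. It has the same cohomology as $\mathcal V$, and $\deg|\mathcal V|\le\deg\mathcal V$. The line bundle $\mathcal L=\mathcal O(\sum a_ix_i)$ has degree $\sum a_i$, and
$$|\mathcal L|=\mathcal O\big(\textstyle\sum\lfloor a_i\rfloor\big),\qquad |\mathcal L\otimes\mathcal K|=\mathcal O\big(\sum\lceil a_i\rceil-2\big).$$
If the isotropy groups have no non-zero fixed vector in $\mathcal V$, then
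$$|\mathcal V\otimes\mathcal K|=|\mathcal V|(n),\qquad |\mathcal V^*|=|\mathcal V|^*(-s).\tag{2.2}$$

A *$G$-Higgs bundle* is a pair $(E,\phi)$, where $E$ is a $K$-bundle on $X$ and $\phi\in H^0(E(\mathfrak p)\otimes\mathcal K)$. Its deformation complex and the Serre dual of this complex are
$$\mathcal C=\big[E(\mathfrak k)\xrightarrow{\mathrm{ad}\,\phi}E(\mathfrak p)\otimes\mathcal K\big],\qquad \mathcal C^\vee=\big[E(\mathfrak p)\xrightarrow{\mathrm{ad}\,\phi}E(\mathfrak k)\otimes\mathcal K\big].$$
There is an exact sequence
$$H^0(E(\mathfrak k))\to H^0(E(\mathfrak p)\otimes\mathcal K)\to\mathbb H^1(\mathcal C)\to H^1(E(\mathfrak k))\to H^1(E(\mathfrak p)\otimes\mathcal K).\tag{2.3}$$

We use the following standard facts [Hi, Si, BR, GGM], in their equivariant form (see [GW]).

**Theorem 2.2** (Non-Abelian Hodge correspondence).

1. *The moduli space of polystable $G$-Higgs bundles on $X$ is homeomorphic to $\mathrm{Hom}(\Gamma_N,G)/\!/G$. The class of $\rho(c_i)$ is given by the isotropy action at $x_i$.*
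2. *A $G$-Higgs bundle is polystable if and only if its adjoint Higgs vector bundle is. An associated Higgs vector bundle is then stable if and only if the corresponding complex linear representation is irreducible.*
3. *Harmonic forms identify $H^1(\Gamma_N,\mathrm{Lie}\,G)$ with $\mathbb H^1(\mathcal C)$. Goldman's form becomes, up to a constant, the Kähler form of the $L^2$ metric.*
4. *If the adjoint Higgs bundle is stable, $(E,\phi)$ belongs to a holomorphic family over a ball whose Kodaira–Spencer map to $\mathbb H^1(\mathcal C)$ is everywhere bijective.*

## 3. Compact components

In this section we prove that $\Omega\neq\emptyset$ when $3\le s\le s(G)$.

### 3.1. Geodesic symmetries

**Proposition 3.1.** *If $s=3$ and $G$ has a compact Cartan subgroup, then $\Omega$ contains a representation with $\rho(c_3)=1$.*

*Proof.* We may take $G$ adjoint. It then contains a geodesic symmetry $\sigma$ of its symmetric space, and $C(\sigma)$ is the set of all geodesic symmetries. The product of two distinct symmetries is a non-trivial transvection, which is not unipotent. So $\mathfrak X_{(\sigma,\sigma,1)}$ is a point. ∎

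### 3.2. A compactness criterion

**Proposition 3.2.** *Let $(E,\phi)$ be polystable, with holonomy $\rho$. Assume that the centralizers of the $\rho(c_i)$ in $G$ contain no non-trivial unipotent element. If some $\lambda:\mathbb C^*\to\mathrm{Aut}(E,\phi)$ acts on $\mathbb H^1(\mathcal C)$ with positive weights, then $\rho\in\Omega$.*

*Proof.* Put $h_i=\rho(c_i)$. Each $C(h_i)$ is a single conjugacy class, so all representations of type $h$ factor through $\Gamma_N$. The orbit of $\rho$ is closed. We show that it is open in $\mathrm{Hom}(\Gamma_N,G)$, so that $[\rho]$ is isolated in $\mathfrak X_h$.

Otherwise, $\rho$ is a limit of other representations lying in a transversal to its orbit. A limit direction gives a non-zero class $v\in H^1(\Gamma_N,\mathrm{Lie}\,G)$. Expanding the relations to second order gives $[v\cup v]=0$ [Go1].

Choose a harmonic metric invariant under $\lambda(\mathrm U(1))$. This circle then centralizes $\rho$. Pairing $[v\cup v]$ with its generator $\dot\lambda$ gives $\omega(\dot\lambda\cdot v,v)=0$, where $\omega$ is Goldman's form. By Theorem 2.2(3), this number is a non-zero multiple of $\sum w\|v_w\|^2$, where $v_w$ is the component of weight $w>0$. This is a contradiction. ∎

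Rational elements $\theta_1,\dots,\theta_s\in\mathfrak t$ define a torus bundle, and hence a $K$-bundle $E_\theta$. The line bundle attached to a root $\beta$ is $\mathcal O(\sum\beta(\theta_i)x_i)$.

**Corollary 3.3.** *If $G$ is Hermitian, then $\Omega\ne\emptyset$ for all $s$.*

*Proof.* Use a grading of depth $1$. Take $\theta_1=(\frac1s-1)\xi$, $\theta_i=\frac1s\xi$ for $i\ge2$, and $\phi=0$. The adjoint bundle is a sum of line bundles of degree $0$, and the $\rho(c_i)$ have compact centralizer. The bundle $E_\theta(\mathfrak k)$ is trivial, and $|E_\theta(\mathfrak g_{-1})\otimes\mathcal K|$ is a sum of copies of $\mathcal O(-1)$. So $\mathbb H^1(\mathcal C)=H^0(E_\theta(\mathfrak g_1)\otimes\mathcal K)$, and we take for $\lambda$ a multiple of $\xi$. ∎

### 3.3. Gradings of depth two

Let $R\mapsto R^*$ be the adjoint with respect to the compact real form of $\mathfrak g$.

**Lemma 3.4.** *Take an adapted grading of depth $2$ and $R=(R_1,\dots,R_n)\in\mathfrak g_1^n$ such that $\mu=-\sum[R_k,R_k^*]$ is a rational element of $\mathfrak t$. Assume that*

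- *(a) $\mathfrak g_2^{>0}=0$ and $\dim\mathfrak g_1^{>0}=nr_2$;*
- *(b) some rational $\lambda\in\mathfrak t$ commutes with all the $R_k$, and has positive weights on $\mathfrak g_1^{>0}$ and on $\mathfrak g_1^n/[\mathfrak g_0^{\ge0},R]$.*

*Then $\Omega\neq\emptyset$.*

*Proof.* Choose small rational numbers $\epsilon,\eta>0$. Put $\theta_1=\epsilon(\mu-(s-1)\eta\xi)$, put $\theta_i=\epsilon\eta\xi$ for $i\ge2$, and let $E=E_\theta$. The isotropy groups fix no non-zero vector of $\mathfrak p$, so their centralizers in $G$ are compact. Let $\omega_1,\dots,\omega_n$ be a basis of the $1$-forms with at most simple poles at $x_2,\dots,x_s$, and set $\phi=\sum R_k\omega_k$.

*Polystability.* We use the moment map argument of [Ki]. A subbundle of $E(\mathfrak g)$ corresponds to a subbundle of the trivial bundle $\mathfrak g\otimes\mathcal O$, and their degrees differ by $O(\epsilon)$. So only constant subspaces $S\subset\mathfrak g$ can have non-negative degree.

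The degree of such an $S$ is the sum over $i$ of the weights induced on $S$ by the decreasing eigenvalue filtration of $\theta_i$. Let $\pi$ be the orthogonal projection onto $S$. Using an orthonormal basis of $S$ adapted to the filtration, we see that the contribution of $x_i$ is at most $\operatorname{tr}(\theta_i\pi)$, with equality only if $\theta_i$ preserves $S$. If $S$ is $\phi$-invariant, it is preserved by the $R_k$, and
$$\deg S\le\epsilon\operatorname{tr}(\mu\pi)=-\epsilon\sum\|\pi R_k(1-\pi)\|^2\le0 .$$
In case of equality, $S^\perp$ is an invariant complement. So $(E,\phi)$ is polystable.

*Deformations.* The complex $\mathcal C$ is the sum of the complexes $\mathcal C_j=[E(\mathfrak g_j)\to E(\mathfrak g_{j+1})\otimes\mathcal K]$ for $j=-2,0,2$. By (a), $|E(\mathfrak g_2)|=\mathcal O(-1)^{r_2}$, so $\mathcal C_2$ has no hypercohomology. The bundles $|E(\mathfrak g_0)|$ and $|E(\mathfrak g_1)|$ are sums of copies of $\mathcal O$ and $\mathcal O(-1)$. Their spaces of sections are $\mathfrak g_0^{\ge0}$ and $\mathfrak g_1^{>0}$.

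The complex $\mathcal C_{-2}$ is dual to $\mathcal C_1$, whose hypercohomology is the kernel and cokernel of
$$\mathfrak g_1^{>0}\to\mathfrak g_2^n,\qquad\sigma\mapsto([R_k,\sigma])_k .$$
An element of the kernel satisfies $([\mu,\sigma],\sigma)=-\sum\|[R_k^*,\sigma]\|^2\le0$ for the Hermitian product, so it is zero. By (a) the map is bijective. Therefore
$$\mathbb H^1(\mathcal C)=\mathbb H^1(\mathcal C_0)=\mathfrak g_1^{>0}\oplus\mathfrak g_1^n/[\mathfrak g_0^{\ge0},R],$$
where the first summand records the residue at $x_1$. We conclude by (b) and Proposition 3.2. ∎

**Proposition 3.5.** *For $F_{4(4)}$, $E_{6(2)}$, $E_{7(-5)}$, $E_{8(-24)}$, we have $\Omega\ne\emptyset$ when $n\le 2,4,6,7$ respectively.*

*Proof.* Use the contact grading. The Dynkin diagram contains a chain of $n$ long simple roots starting at the non-compact one. Let $\gamma_k$ be the sum of the first $k$ roots of the chain, so that $\langle\gamma_k,\gamma_l\rangle=1$ for $k\ne l$. Take root vectors $R_k\in\mathfrak g_{\gamma_k}$ normalized so that $\mu=-\sum\gamma_k^\vee$.

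By (2.1), $\mu$ is positive on exactly $n$ roots of $\mathfrak g_1$, namely the $\tilde\alpha-\gamma_k$. It is negative on $\tilde\alpha$. This proves (a).

Let $\lambda$ be the sum of the fundamental coweights outside the chain. It is positive on all roots of $\mathfrak g_1$ except the $\gamma_k$. The subalgebra $\mathfrak t+\sum\mathfrak g_{\gamma_k-\gamma_l}\subset\mathfrak g_0^{\ge0}$ acts as the full $\mathfrak{gl}_n$ on $\bigoplus\mathfrak g_{\gamma_k}$, and $R$ is a basis of this space. This proves (b). ∎

**Proposition 3.6.** *Let $G=\mathrm{SO}_0(2p,q)$ with $p\ge2$ and $q\geq 3$. Then $\Omega\ne\emptyset$ if $q\ge2n(p-1)$, and also if $n=2$ and $q\ge2(p-1)$.*

*Proof.* Write $\mathbb C^{2p+q}=U^*\oplus W\oplus U$, in degrees $-1,0,1$, with $\dim U=p$. Then $\mathfrak g_1=W\otimes U$ and $\mathfrak g_2=\Lambda^2U$. We split $W=I\oplus W'\oplus I^*$ with $I$ isotropic, and choose $R_k\in\mathrm{Hom}(I,U)$. Then $\mu$ equals $\sum R_k^*R_k$ on $I$, equals $-\sum R_kR_k^*$ on $U$, and vanishes on $W'$. In particular $\mathfrak g_2^{>0}=0$ and $\mathfrak g_1^{>0}\subset I\otimes U$.

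In the first case, let $U=H_0\oplus\dots\oplus H_{p-1}$ with $H_j=\mathbb C$, and let $I=I_1\oplus\dots\oplus I_{p-1}$ with $I_j=\mathbb C^n$. Let $R_k$ map $I_j$ to $H_j$ by $(n+1)^{j/2}$ times the $k$-th coordinate. Then $\mu$ is positive on $I_j\otimes H_l$ exactly when $j>l$, which gives (a).

Let $\lambda$ be $p-j$ on $I_j$ and on $H_j$, and $0$ on $W'$. Its non-positive weights in $\mathfrak g_1$ occur on $\mathrm{Hom}(I_j,H_l)$ for $l\ge j$. For such indices $\mathrm{Hom}(I_j,I_l)\subset\mathfrak g_0^{\ge0}$ maps onto $\mathrm{Hom}(I_j,H_l)^n$. This gives (b).

In the second case, let $I=\mathrm{Sym}^{p-2}\mathbb C^2$ and $U=\mathrm{Sym}^{p-1}\mathbb C^2$. Let $R_1,R_2$ be the multiplications by the two coordinates. By $\mathrm{SU}(2)$-invariance, $\mu$ is scalar on $I$ and on $U$. After scaling, it equals $p$ on $I$ and $1-p$ on $U$. So $\mathfrak g_1^{>0}=I\otimes U$ has dimension $2\binom p2$, which gives (a).

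Let $\lambda$ be $1$ on $I\oplus U$ and $0$ on $W'$. By Kronecker's classification of pencils, $R$ has an open orbit in $\mathrm{Hom}(I,U)^2$ under $\mathrm{GL}(I)\times\mathrm{GL}(U)$. This gives (b). ∎

### 3.4. Groups without a compact Cartan subgroup

**Proposition 3.7.** *Let $s=3$ and $G=\mathrm{SO}_0(2p+1,2q+1)$, with $0\le p\le q$ and $q\geq1$. Then $\Omega\ne\emptyset$.*

*Proof.* Write $\mathcal O(a,b,c)$ for $\mathcal O(ax_1+bx_2+cx_3)$, and set
$$\mathcal L=\mathcal O(-\tfrac23,\tfrac13,\tfrac13),\qquad \mathcal T=\mathcal O(0,\tfrac12,-\tfrac12)\oplus\mathcal O(-\tfrac12,0,\tfrac12)\oplus\mathcal O(\tfrac12,-\tfrac12,0).$$
The bundle $\mathcal T$ is the flat $\mathrm{SO}(3)$-bundle whose holonomy is the Klein four-group. For rational numbers $0<\eta\ll\epsilon\ll1$, put
$$\mathcal I_j=\mathcal L\otimes\mathcal O(j\epsilon,0,0),\qquad \mathcal H_j=\mathcal L^{-1}\otimes\mathcal O(-j\epsilon-2\eta,\eta,\eta).$$
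Let $\mathcal U=\bigoplus_{0\le j<p}\mathcal H_j$. Let $\mathcal I$ be the sum of the $\mathcal I_j$ for $1\le j<p$ and of enough copies of $\mathcal I_0$ to have rank $q-1$. The orthogonal bundles
$$\mathcal U\oplus\mathcal O\oplus\mathcal U^*\qquad\text{and}\qquad\mathcal I\oplus\mathcal T\oplus\mathcal I^*$$
define a $K$-bundle $E$.

Each $\mathrm{Hom}(\mathcal I_j,\mathcal H_l)\otimes\mathcal K$ has a one-dimensional space of sections. Let $\phi$ consist of non-zero maps $\mathcal I_j\to\mathcal H_j\otimes\mathcal K$ for $1\le j<p$, together with their negative transposes. Since $\deg\mathcal I_j=j\epsilon=-\deg\mathcal H_j$, the pair $(E,\phi)$ is polystable.

Each isotropy group fixes exactly one line of $\mathfrak p$, which lies in $\mathcal O\otimes\mathcal T$. So the centralizer of $\rho(c_i)$ is locally the product of $\mathbb R$ and a compact group. Being reductive, it has no non-trivial unipotent element.

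Let $\lambda$ have weight $p+1-j$ on $\mathcal H_j$, weight $p+1-j$ on $\mathcal I_j$ for $j\ge1$, weight $1$ on $\mathcal I_0$, and weight $0$ on $\mathcal O\oplus\mathcal T$. We also use the automorphisms with weight $1$ on $\mathcal I\oplus\mathcal U$ and $0$ on $\mathcal O\oplus\mathcal T$. These split $\mathcal C$ into pieces of weight $w\in\{-2,\dots,2\}$. On the pieces with $w>0$, the weights of $\lambda$ are positive.

The pieces with $w<0$ are dual to the following two summands of $\mathcal C^\vee$:
$$(\mathcal U\otimes\mathcal T)\oplus\mathcal I\to\big(\mathcal U\oplus(\mathcal I\otimes\mathcal T)\big)\otimes\mathcal K,\qquad \mathcal I\otimes\mathcal U\to(\Lambda^2\mathcal I\oplus\Lambda^2\mathcal U)\otimes\mathcal K .$$
Every line bundle occurring here has underlying bundle $\mathcal O(-1)$, except $\mathcal I_j\otimes\mathcal H_l$ and $\mathcal H_j\otimes\mathcal H_l\otimes\mathcal K$ for $j>l$. These two have underlying bundle $\mathcal O$, and $\phi$ maps the sections of the first onto those of the second. So the pieces with $w<0$ have no hypercohomology.

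It remains to treat $w=0$. The bundles $\Lambda^2\mathcal T\cong\mathcal T$, $\mathcal T\otimes\mathcal K$ and $\mathrm{Hom}(\mathcal U,\mathcal I)\otimes\mathcal K$ have no cohomology. The bundles $\mathrm{End}\,\mathcal I$ and $\mathrm{End}\,\mathcal U$ have no $H^1$. So this part of $\mathbb H^1(\mathcal C)$ is a quotient of $H^0(\mathrm{Hom}(\mathcal I,\mathcal U)\otimes\mathcal K)$.

If $l\ge\max(j,1)$, the sections of $\mathrm{Hom}(\mathcal I_j,\mathcal H_l)\otimes\mathcal K$ come from $H^0(\mathrm{Hom}(\mathcal I_j,\mathcal I_l))$ and vanish in this quotient. On all other summands $\lambda$ has positive weight. Proposition 3.2 applies. ∎

## 4. Properties of compact components

### 4.1. Algebraic families

Write $G$ as the identity component of $\mathbf G(\mathbb R)$, with $\mathbf G$ a connected algebraic group.

**Lemma 4.1.** *Let $(\rho_t)_{t>0}$ be representations of a fixed type $h$ whose matrix entries are Laurent polynomials in $t$. If $\rho_1\in\Omega$ is Zariski dense, then all the $\rho_t$ are conjugate under $\mathbf G(\mathbb C)$.*

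*Proof.* An invariant polynomial evaluated at $\rho_t$ is a Laurent polynomial which is bounded on $\mathbb R_{>0}$, so it is constant. The fibre of the complex GIT quotient through a Zariski dense representation is a single orbit. ∎

### 4.2. Proof of Theorem 2

Part (2) follows from Lemma 2.1 and Propositions 3.1 and 3.7. Indeed, the open set of non-elliptic elements accumulates at $1$, and it is dense when $G$ has no compact Cartan subgroup.

Now let $s\ge4$. Ellipticity is a closed condition, so it is enough to prove (1) for almost every $\rho\in\Omega$.

*Non-peripheral curves.* Let $\gamma$ be a non-trivial, non-peripheral simple closed curve. We may assume that $\rho(\gamma)$ is regular semisimple and that $\rho$ is Zariski dense on both sides of $\gamma$. If $\rho(\gamma)$ is not elliptic, it commutes with a non-trivial split cocharacter $a(t)$. Define $\rho_t$ by conjugating one side by $a(t)$.

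By Lemma 4.1, $\rho_t=g_t\rho g_t^{-1}$. The unchanged side shows that $g_t$ is central. The other side then shows that $a(t)$ is central, a contradiction.

*Peripheral curves.* Let $P$ be the pure braid group of a disc containing the first $s-1$ punctures. It acts on $\Gamma$ and fixes $c_s$. It is generated by finitely many Dehn twists along curves $\gamma_{ij}$ surrounding two punctures. These curves are non-peripheral because $s\ge4$.

Where the boundary holonomy is regular semisimple, the regular points of the boundary map are the representations with finite centralizer. By the theorems of Sard and Fubini, we may therefore assume that the type $h$ of $\rho$ has these properties:

- the $h_i$ are regular semisimple;
- every representation of type $h$ has finite centralizer;
- almost every representation of type $h$ sends all the $\gamma_{ij}$ to semisimple elements.

All orbits of type $h$ then have the same dimension, so they are closed, and $G$ acts properly on the representations of type $h$. The union $C$ of the compact components of $\mathfrak X_h$ is a compact symplectic orbifold [GHJW]. It therefore carries a $P$-invariant probability measure. By properness, there is a continuous $G$-equivariant map $o$ from the representations of type $h$ to the symmetric space.

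Suppose that $h_s$ is not elliptic, and let $\ell>0$ be its translation length. Let $\beta_\rho$ be a Busemann function centred at the attracting endpoint of the axes of $\rho(c_s)$. The formula
$$D(\tau,\rho)=\beta_\rho\big(o(\rho\circ\tau)\big)-\beta_\rho\big(o(\rho)\big)$$
defines a continuous cocycle $P\times C\to\mathbb R$. Its average over $C$ is a homomorphism $\bar D:P\to\mathbb R$.

Let $\tau$ be the twist along $\gamma_{ij}$. For almost every $[\rho]\in C$, the element $\rho(\gamma_{ij})$ is semisimple and elliptic. The sequence $\rho\circ\tau^k$ is then bounded, so $\frac1kD(\tau^k,\rho)\to0$. Dominated convergence gives $\bar D(\tau)=0$. Hence $\bar D=0$.

But the full twist acts on $\Gamma$ as conjugation by $c_s^{\pm1}$, so $\bar D$ takes the value $\pm\ell$ on it. This contradiction shows that $h_s$ is elliptic. The same holds for every $h_i$ by symmetry. ∎

**Corollary 4.2.** *If $s\ge4$ and $\Omega\ne\emptyset$, then $G$ has a compact Cartan subgroup. Moreover, $\Omega$ contains a representation which is irreducible on $\mathfrak g$ and whose boundary holonomies are regular elements of finite order in compact Cartan subgroups.*

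*Proof.* The maps $\rho\mapsto\rho(c_i)$ are open. So for $\rho\in\Omega$, the element $\rho(c_i)$ is interior to the set of elliptic elements. If it is regular semisimple, its Cartan subgroup is therefore compact. In particular $\mathfrak g$ is simple, and Zariski dense representations are irreducible on it.

Irreducibility is an open condition, the boundary map is a submersion at such representations, and elements of finite order are dense in a compact torus. The corollary follows. ∎

### 4.3. Groups with no compact component

**Proposition 4.3.** *For the groups in the last row of the table, $\Omega$ is empty for all $s\geq 3$.*

*Proof.* These groups have no compact Cartan subgroup, so by Corollary 4.2 we may assume $s=3$. Suppose that $\Omega\neq\emptyset$. Take $\rho\in\Omega$ generic, and write $A,B,C$ for $\rho(c_1),\rho(c_2),\rho(c_3)$.

If $G$ is complex, $\mathfrak X_h$ is a complex affine variety. Its dimension at $[\rho]$ is $\dim_{\mathbb C}G-3\operatorname{rk}_{\mathbb C}G>0$, so the component of $[\rho]$ is not compact.

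For the other groups we use a variety of flags $\mathbf G/\mathbf P$, where the parabolic subgroup $\mathbf P=\mathbf M\mathbf U$ is conjugate to its opposite $\mathbf P^-$. Each of $A,B,C$ fixes finitely many complex flags. We claim that *for every choice of fixed flags $F_A,F_B,F_C$, the quadruple $(F_A,F_B,F_C,BF_C)$ avoids any proper subvariety given in advance.*

Any two of $A,B,C$ form a generic pair, so the three fixed flags are pairwise opposite. Since $BF_C=A^{-1}F_C$, the quadruple determines each of $A$ and $B$ up to an element of a conjugate of $\mathbf M$. So a proper subvariety of quadruples accounts for a set of pairs $(A,B)$ of dimension less than $4\dim\mathbf U+2\dim\mathbf M=2\dim\mathbf G$. This proves the claim.

*The case $G\ne\mathrm{SL}(3,\mathbb R)$.* Take $\mathbf G$ adjoint. In type $A_{k-1}$, where now $k\ge5$, let $\mathbf P$ have blocks of sizes $(2,k-4,2)$, and put $z=\varpi_2^\vee-\varpi_{k-2}^\vee$. In type $E_6$, let $\mathbf M$ be of type $D_4$, and put $z=\varpi_1^\vee-\varpi_6^\vee$.

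Every regular semisimple element of $G$ fixes a real flag of this type. In type $A$ this is linear algebra over $\mathbb R$ or $\mathbb H$. In type $E_6$, the group $\mathbf M$ is the centralizer of the split part of a maximally compact Cartan subgroup, and the split part of any Cartan subgroup contains a conjugate of that one.

The cocharacter $z$ is real and central in $\mathbf M$. So each pair of opposite real flags determines a conjugate of $z$ fixing both. This conjugate does not depend on the order of the two flags, because the longest element of the Weyl group fixes $z$. Choose real fixed flags, and define $\rho_t$ by
$$A_t=z_{CA}(t)^{-1}Az_{AB}(t),\qquad B_t=z_{AB}(t)^{-1}Bz_{BC}(t),\qquad C_t=z_{BC}(t)^{-1}Cz_{CA}(t).$$
This generalizes an internal deformation of convex projective pairs of pants [Go2, WZ].

We have $A_tB_tC_t=1$. The elements $z_{CA}(t)$ and $z_{AB}(t)$ have the same central image in the Levi quotient of the stabilizer of $F_A$. So $A_t\in C(A)$, and likewise for $B_t$ and $C_t$. By Lemma 4.1, the quadruples
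$$(F_A,F_B,F_C,B_tF_C)=(F_A,F_B,F_C,z_{AB}(t)^{-1}BF_C)$$
lie in finitely many orbits of $\mathbf G(\mathbb C)$.

Normalize a quadruple as $(\mathbf P,\mathbf P^-,u\mathbf P^-,u'\mathbf P^-)$. The pair $u,u'\in\mathbf U$ is well defined up to conjugation by $\mathbf M$. We define an invariant $J$ of this pair:

- in type $A$, put $J=\operatorname{tr}(u_{13}^{-1}u_{12}u'_{23})$, in block notation;
- in type $E_6$, the space $\mathbf U/[\mathbf U,\mathbf U]$ is a sum of two $8$-dimensional representations of $D_4$. Put $J=Q(u')/Q(u)$, where $Q$ is the $D_4$-invariant quadratic form on the first one.

By the claim, $J$ is finite and non-zero at $t=1$. Along the family it is multiplied by a non-zero power of $t$. So it takes infinitely many values, a contradiction.

*The case $G=\mathrm{SL}(3,\mathbb R)$.* Let $e_1,e_2,e_3$ be real eigenvectors of $A,B,C$. By the claim for complete flags, the points $[e_1],[e_2],[e_3],[Be_3]$ are in general position. In the basis $(e_i)$, replace $A^{-1}$ by $A^{-1}+xE_{12}$ and $B$ by $B+yE_{21}$.

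This preserves the characteristic polynomials of $A$ and $B$. It also preserves the four points, the determinant of $C=B^{-1}A^{-1}$, and the eigenvalue of $C$ on $e_3$. The trace of $C$ is affine in $x$ and in $y$, so it is preserved on a set $\{\alpha xy+\beta x+\gamma y=0\}$. This set contains a real line or a branch of a hyperbola through the origin.

We thus get a non-constant family as in Lemma 4.1, whose members must be conjugate to $\rho$. But there are finitely many choices of eigenlines, and a projective transformation is determined by the images of four points in general position. So the family is finite, a contradiction. ∎

## 5. Higgs bundles in a compact component

From now on $s\ge4$, so that $n\ge2$, and we assume $\Omega\ne\emptyset$.

### 5.1. A canonical grading

In [TT], compactness is deduced from the nilpotency of the Higgs field. We argue in the opposite direction. Property (iii) below is related to Wu's minimal energy condition [Wu].

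**Proposition 5.1.** *There exist an adapted grading, a $G_0$-bundle $E$ and $\phi\in H^0(E(\mathfrak n)\otimes\mathcal K)$ such that:*

- *(i) the adjoint Higgs bundle of $(E,\phi)$ is stable;*
- *(ii) the isotropy groups fix no non-zero vector of $\mathfrak u$, and $|E(\mathfrak u)|(1)$ is globally generated;*
- *(iii) the map $\mathrm{ad}\,\phi:H^0(E(\mathfrak n))\to H^0(E(\mathfrak m)(n))$ is onto.*

*Proof.* Start from the representation of Corollary 4.2, and take a small family as in Theorem 2.2(4). All its members satisfy (i) and lie in one compact component. The isotropy groups fix only a Cartan subalgebra of $\mathfrak k$, so (2.2) applies to $E(\mathfrak p)$.

*Step 1: a Lagrangian subbundle.* Let $(E,\phi)$ be a member of the family. If $\phi'$ is close to $\phi$, the Higgs bundles $(E,t\phi')$ lie in the same compact component for all $t\in\mathbb C^*$. Their characteristic polynomials are bounded, so $\phi'$ is nilpotent. It follows that every section of $E(\mathfrak p)(n)$ is nilpotent.

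Split $|E(\mathfrak p)|$ into line bundles. Let $\mathcal N\subset E(\mathfrak p)$ correspond to the sum of those of degree at least $-n$. Its fibres consist of nilpotent elements, so $\mathcal N\subset\mathcal N^\perp$. By (2.2), $\mathcal N^\perp$ corresponds to the summands of degree at least $-1$. Hence $\mathcal N=\mathcal N^\perp$, and $|\mathcal N|(1)$ is globally generated.

*Step 2: brackets.* Move to a point of the family where $h^0(E(\mathfrak p)(1))$ is minimal. All sections $\psi$ of $E(\mathfrak p)(1)$ then extend to nearby members.

Let $T\subset H^1(E(\mathfrak k))$ be the image of $\mathbb H^1(\mathcal C)$. By (2.3) and Serre duality,
$$T^\perp=[\phi,H^0(E(\mathfrak p))]\subset H^0(E(\mathfrak k)\otimes\mathcal K).\tag{5.1}$$
Since $\psi$ extends, $[T,\psi]=0$ in $H^1(E(\mathfrak p)(1))$. This space is dual to $H^0(E(\mathfrak p)(n-1))$. So for sections $\psi_1,\psi_2$ of $\mathcal N(1)$ and a non-zero $w\in H^0(\mathcal O(n-2))$, there is $\sigma\in H^0(E(\mathfrak p))$ with
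$$w[\psi_1,\psi_2]=[\phi,\sigma].$$

For sections $\psi,\psi_3,\psi_4$ of $\mathcal N(1)$, the expression $\langle[\psi,\sigma],[\psi_3,\psi_4]\rangle$ is a section of $\mathcal O(3)$. It vanishes at the $s\ge4$ cone points, so it is zero. Since $\phi$ is a combination of such $\psi$ with polynomial coefficients, we get $\langle[\psi_1,\psi_2],[\psi_3,\psi_4]\rangle=0$. Thus
$$[[\mathcal N,\mathcal N],\mathcal N]\subset\mathcal N^\perp=\mathcal N .$$

*Step 3: the reduction.* At each point, $\mathcal N+[\mathcal N,\mathcal N]$ is a subalgebra on which the Killing form vanishes. It is solvable by Cartan's criterion. It is generated by nilpotent elements, so by Lie's theorem it consists of nilpotent elements.

It is also normalized by the Cartan involution, which is inner. By the Borel–Tits theorem [BT], it lies in the nilradical of a parabolic subgroup containing its normalizer. It therefore lies in the nilradical of a Borel subgroup containing the Cartan involution. Such a Borel subgroup contains a maximal torus of $K$. Comparing dimensions, the fibre of $\mathcal N$ is $K$-conjugate to the space $\mathfrak n$ of an adapted grading.

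These spaces form finitely many compact $K$-orbits, so the grading does not depend on the point. Thus $\mathcal N$ reduces $E$ to the stabilizer of $\mathfrak n$, whose Lie algebra is $\mathfrak g_0\oplus\mathfrak m$.

Over the family, this reduction is a meromorphic section of a flag bundle, with indeterminacy in codimension at least $2$. After moving the base point once more, it is holomorphic. Then $T$ comes from $H^1(E(\mathfrak g_0\oplus\mathfrak m))$, so it is orthogonal to $H^0(E(\mathfrak m)\otimes\mathcal K)$. Since $H^0(E(\mathfrak p))=H^0(\mathcal N)$, (5.1) gives (iii).

*Step 4: splitting.* On $\mathbb{CP}^1$, a bundle which is generically generated by its sections is globally generated. Since $\mathfrak m=[\mathfrak n,\mathfrak n]$, this applies to $|E(\mathfrak m)|(2)$, and hence to $|E(\mathfrak m)|(n)$. By (iii), the sections $[\psi,\sigma]$ then generate $|E(\mathfrak m)|(1)$ generically. This proves (ii).

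In particular $H^1(E(\mathfrak m))=0$. So the section $\xi$ of $E((\mathfrak g_0\oplus\mathfrak m)/\mathfrak m)$ lifts to $E(\mathfrak g_0\oplus\mathfrak m)$. The lift is pointwise conjugate to $\xi$ under $\exp\mathfrak m$, and it reduces $E$ to $G_0$. ∎

### 5.2. Consequences in a fibre

Fix a point $x$ which is not a cone point, and an affine coordinate $z$ vanishing at $x$.

The Harder–Narasimhan reduction of $E$ [AB, §10] provides a rational $\mu\in\mathfrak t$ and a reduction to the subgroup with Lie algebra $\mathfrak g_0^{\ge0}$. For every representation $W$ of $G_0$, the bundle $E(W^{\ge t})$ is the part of $E(W)$ of slopes at least $t$. We identify the fibre at $x$ with $W$ through this reduction.

Let $\mathfrak a=\bigoplus\mathfrak a_j$ be the graded subalgebra of $\mathfrak u$ formed by the values at $x$ of the sections of $E(\mathfrak u)$. Then $\mathfrak a\subset\mathfrak u^{\ge0}$. The top piece of the grading is killed by $\phi$, so by (i) $\mu$ is negative on it.

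By (ii), we can write $\phi=\sum_{k=1}^nz^{k-1}\psi_k$ with $\psi_k\in H^0(E(\mathfrak n)(1))$. Put $e_k=\psi_k(x)$ and $e=e_1=\phi(x)$. Let $f$ be the component of $e$ in $\mathfrak g_1$.

**Lemma 5.2.**

- *(a) The map $\sigma\mapsto([e_k,\sigma])_k$ sends $\mathfrak a\cap\mathfrak n$ onto $\mathfrak m\oplus\big(\mathfrak m/(\mathfrak a\cap\mathfrak m)\big)^{n-1}$. In particular $[f,\mathfrak a_1]=\mathfrak g_2$, and brackets with $n$ elements of $\mathfrak g_1$ send $\mathfrak a_1$ onto $(\mathfrak g_2/\mathfrak a_2)^n$.*
- *(b) We have $[e,\mathfrak m]=[e,\mathfrak a\cap\mathfrak m]$.*
- *(c) For all $j\ge1$, we have $\mathfrak g_{j+1}=[f,\mathfrak a_j]+\mathfrak a_{j+1}$.*

*Proof.* (a) Choose $\omega_k\in H^0(E(\mathfrak m)(1))$ with prescribed values at $x$. By (iii), there is a section $\sigma$ with $\sum z^{k-1}([\psi_k,\sigma]-\omega_k)=0$. Evaluating at $x$ gives the first coordinate. The quotient of $|E(\mathfrak m)|$ by the subbundle generated by its sections is a sum of copies of $\mathcal O(-1)$. In the twist of this quotient by $\mathcal O(1)$, each $[\psi_k,\sigma]-\omega_k$ is constant, hence zero. This gives the other coordinates.

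(b) Let $\mathfrak z$ be the centralizer of $e$ in $\mathfrak n$. By (a), we have $\mathfrak n\subset\mathfrak z+\mathfrak a$. Since $n\ge2$, we also have
$$\mathfrak m\subset[e_2,\mathfrak z\cap\mathfrak a]+\mathfrak a\subset[\mathfrak z,\mathfrak z]+\mathfrak a .$$
As $[\mathfrak z,\mathfrak z]$ commutes with $e$, this proves (b).

(c) The Jacobi identity gives
$$[\mathfrak n,[\mathfrak z,\mathfrak z]]\subset[\mathfrak z,\mathfrak m]=[\mathfrak z,[e,\mathfrak n]]\subset[e,\mathfrak m].$$
Moreover $[\mathfrak n,\mathfrak a\cap\mathfrak m]\subset[\mathfrak z,\mathfrak m]+\mathfrak a$. Together with (a) and (b), this shows that
$$[\mathfrak u,\mathfrak u]=\mathfrak m+[\mathfrak n,\mathfrak m]\subset[e,\mathfrak a]+\mathfrak a .$$
So in $\mathfrak u/\mathfrak a$, the orbit of $e$ under $\exp\mathfrak a$ is open in the image of the affine space $e+[\mathfrak u,\mathfrak u]$. Orbits of unipotent groups in affine varieties are closed, so this orbit is the whole image. In particular it contains $f$. Its tangent space at $f$ gives $[\mathfrak u,\mathfrak u]\subset[f,\mathfrak a]+\mathfrak a$, which is (c). ∎

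**Lemma 5.3.** *If $\lambda\in\mathfrak t$ is rational, non-zero, and non-negative on the roots of $\mathfrak g_1$, then $\langle\lambda,\mu\rangle<0$.*

*Proof.* Use the Weyl group of $\mathfrak g_0$ to move $\lambda$ into a closed chamber containing $\mu$. Then average it over the stabilizer of $\mu$ in that group. This does not decrease $\langle\lambda,\mu\rangle$. It preserves non-negativity on $\mathfrak g_1$ and the inequality $\langle\lambda,\xi\rangle>0$.

The decreasing eigenvalue filtration of $\lambda$ on $\mathfrak g$ is now preserved by $\mathfrak g_0^{\ge0}$ and by $\mathfrak u$. Its proper terms define $\phi$-invariant subbundles, which have negative degree by (i). The degree of each is the trace of $\mu$ on it. Summing these degrees, weighted by the gaps between consecutive eigenvalues of $\lambda$, gives $\operatorname{tr}_{\mathfrak g}(\lambda\mu)<0$. ∎

### 5.3. Two inequalities

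Put $\nu=\dim\mathfrak n=\frac12\dim\mathfrak p$ and $u=\dim\mathfrak m$. Then $u$ is the dimension of a flag variety of $K$, and $r_0=\dim\mathfrak k-2u$.

**Lemma 5.4.** *Let $\kappa=2$ if $n=2$, and $\kappa=1$ otherwise. Then*
$$2\kappa\max(0,\nu-r_0)+(n-1)u<\nu.\tag{5.2}$$
*If the centre of $\mathfrak g_0$ is one-dimensional, then also*
$$r_1>nr_2.\tag{5.3}$$

*Proof.* Let $k=h^0(E(\mathfrak m))$. By (ii), the summands of $E(\mathfrak u)$ have no $H^1$. So (iii) gives $h^0(E(\mathfrak n))\ge k+nu$. By (i) we have $\deg E(\mathfrak u)<0$, and Riemann–Roch gives $h^0(E(\mathfrak u))<\nu+u$. Hence $2k+(n-1)u<\nu$. It remains to show that $k\ge\kappa(\nu-r_0)$.

Since $[e,\mathfrak n]=\mathfrak m$, the set $\exp(\mathfrak u)\cdot\mathfrak n$ is dense in $\mathfrak u$. By Richardson's theorem [Ri], the parabolic subgroup with Lie algebra $\mathfrak g_0\oplus\mathfrak u$ has an open orbit in $\mathfrak u$. This orbit therefore meets $\mathfrak n$. Properties (i) and (iii) are open, so after perturbing $\phi$ we may assume that it contains $e$. Then $[\mathfrak g_0\oplus\mathfrak m,e]=\mathfrak n$, and Lemma 5.2(b) gives
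$$k\ge\dim[e,\mathfrak a\cap\mathfrak m]\ge\nu-r_0 .$$

Suppose now that $n=2$. By (iii), write $[\psi_1,\psi_2]=[\phi,\sigma]$. The section $\psi=\psi_1+z\sigma$ commutes with $\phi$, and $\psi(x)=e$.

Given $\omega\in H^0(E(\mathfrak m)(1))$, write $z\omega=[\phi,\sigma']$. Then $[\psi,\sigma']$ vanishes at $x$, so it equals $z\tau$ for some $\tau\in H^0(E(\mathfrak m))$. It follows that $[\psi,\omega]=[\phi,\tau]$. Thus $k\ge\dim[\psi,H^0(E(\mathfrak m)(1))]$.

Choose sections $\tau_i$ of $E(\mathfrak m)$ such that the $[e,\tau_i(x)]$ form a basis of $[e,\mathfrak a\cap\mathfrak m]$. The sections $[\psi,\tau_i]$ and $[\psi,z\tau_i]$ are linearly independent, so $k\ge2(\nu-r_0)$. This proves (5.2).

If the centre of $\mathfrak g_0$ is $\mathbb C\xi$, then $\deg E(\mathfrak g_1)$ is a positive multiple of $\langle\xi,\mu\rangle$, which is negative by Lemma 5.3. So $r_1>h^0(E(\mathfrak g_1))$. The component of degree $2$ in (iii) gives $h^0(E(\mathfrak g_1))\ge nr_2$. ∎

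## 6. The number of punctures

We keep the notation of Section 5 and prove that $s\le s(G)$. By Corollary 4.2, only the non-Hermitian groups with a compact Cartan subgroup remain.

### 6.1. Classical groups

Let $G$ be $\mathrm{Sp}(p,q)$ or $\mathrm{SO}_0(a,b)$, with standard complex representation $V$. Then $\mathfrak g$ is $\mathrm{Sym}^2V$ or $\Lambda^2V$ respectively. The holonomy is irreducible on $\mathfrak g$, hence on $V$, so the Higgs bundle $E(V)$ is stable.

The Cartan involution comes from an involution of $V$, so $\xi$ has integer eigenvalues on $V$. Since $\xi$ takes the values $0$ and $1$ on simple roots, we get $V=\bigoplus_{|j|\le m}V_j$, with $V_{-j}=V_j^*$ and all $V_j\neq0$.

The subbundle $E(V_{m-1}^{>0}\oplus V_m)$ is $\phi$-invariant. Its degree is
$$\int_0^\infty\big(\dim V_{m-1}^{\ge t}-\dim V_m^{\le-t}\big)\,dt<0 .$$
So we can fix $t>0$ such that the spaces $I=V_{m-1}^{\ge t}$ and $Y=V_m^{\le-t}$ satisfy
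$$\dim I<\dim Y.\tag{6.1}$$

Projections below are taken along eigenspaces of $\mu$, and $fI$ denotes the projection of $f(I)$ to $Y$. We use one observation repeatedly. The space $\mathfrak g^{\ge0}\supset\mathfrak a$ is spanned by products of two eigenvectors of $\mu$, and if one factor has eigenvalue at most $-t$, the other has eigenvalue at least $t$.

**Proposition 6.1.** *The group $G$ is not $\mathrm{Sp}(p,q)$.*

*Proof.* We have $\mathfrak g_{2m-1}=V_{m-1}\otimes V_m$ and $\mathfrak g_{2m}=\mathrm{Sym}^2V_m$. The projection of $[f,\mathfrak a_{2m-1}]+\mathfrak a_{2m}$ to $\mathrm{Sym}^2Y$ lies in $fI\cdot Y$. This is a proper subspace by (6.1), contradicting Lemma 5.2(c). ∎

**Lemma 6.2.** *If $G$ is orthogonal, then $m=1$.*

*Proof.* Assume $m\ge2$. Put $d_j=\dim V_j^{\le-t}=\dim V_{-j}^{\ge t}$, so that (6.1) reads $d_{1-m}<d_m$. We consider two components of the bracket with an element of $\mathfrak g_1$:
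$$(V_{1-m}\otimes V_m)\oplus(V_{2-m}\otimes V_{m-1})\to V_{2-m}\otimes V_m\subset\mathfrak g_2,\tag{6.2}$$
$$(V_{m-2}\otimes V_m)\oplus\Lambda^2V_{m-1}\to V_{m-1}\otimes V_m=\mathfrak g_{2m-1}.\tag{6.3}$$
No other summand of $\mathfrak g$ contributes to these two targets.

*Suppose that $d_{2-m}>0$.* By Lemma 5.2(a) and (6.2), $\mathfrak a_1$ maps onto $(V_{2-m}^{\le-t}\otimes Y)^n$. This map factors through $(V_{1-m}^{\ge t}\otimes Y)\oplus(V_{2-m}^{\le-t}\otimes I)$. Hence
$$d_{m-1}d_m+d_{2-m}d_{1-m}\ge2d_{2-m}d_m,$$
and so $d_{m-1}>d_{2-m}$.

Now project (6.3) to $Y'\otimes Y$, where $Y'=V_{m-1}^{\le-t}$. The image of $[f,\mathfrak a_{2m-2}]+\mathfrak a_{2m-1}$ lies in $Z\otimes Y+Y'\otimes fI$, where $Z$ is the projection of $f(V_{m-2}^{\ge t})$ to $Y'$. We have $\dim Z\le d_{2-m}<\dim Y'$ and $fI\neq Y$. So this subspace is proper, contradicting Lemma 5.2(c).

*Suppose that $d_{2-m}=0$.* Choose a non-zero linear form $\ell$ on $V_m$ which factors through $Y$ and kills $fI$.

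If $I\ne V_{m-1}$, there is a non-zero form $\ell'$ on $V_{m-1}$ which kills $I$ and satisfies $\ell\circ f\in\mathbb C\ell'$. The form $\ell'\otimes\ell$ vanishes on three spaces:

- on $\mathfrak a_{2m-1}$, because $\ell'$ kills $I$;
- on $[f,(V_{m-2}\otimes V_m)^{\ge0}]$, because $V_{m-2}^{\ge t}=0$;
- on $[f,\Lambda^2V_{m-1}]$, because $\ell'\wedge(\ell\circ f)=0$.

This contradicts Lemma 5.2(c).

If $I=V_{m-1}$, then $\ell\circ f=0$ and $V_{1-m}^{\ge t}=0$. By (6.2), the map $\mathrm{id}\otimes\ell$ on the summand $V_{2-m}\otimes V_m$ then vanishes on $[f,\mathfrak a_1]$. This contradicts $[f,\mathfrak a_1]=\mathfrak g_2$. ∎

So $G=\mathrm{SO}_0(2p,q)$ with $p=\dim V_1$ and $q=\dim V_0$. Since $G$ is not Hermitian, $p\ge2$.

**Proposition 6.3.** *We have $\lfloor q/2\rfloor\ge p-1$. If $n\ge3$, then $\lfloor q/2\rfloor\ge n(p-1)$.*

*Proof.* All slopes of $\mathcal U=E(V_1)$ are negative. So $\mathfrak a_2=0$ and $\mathfrak a_1\subset V_0^{>0}\otimes V_1$. The space $V_0^{>0}$ is isotropic, and $\dim\mathfrak a_1\ge2\binom p2$ by Lemma 5.2(a). This gives the first inequality.

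Let $n\ge3$, and let $\mathcal H$ be a term of the Harder–Narasimhan filtration of $\mathcal U$. By (ii), $|\Lambda^2\mathcal U|$ is a sum of copies of $\mathcal O(-1)$. Its quotient by $|\Lambda^2\mathcal H|$ has no sections, because $\Lambda^2\mathcal U/\Lambda^2\mathcal H$ has negative slopes. So $|\Lambda^2\mathcal H|$ is also a sum of copies of $\mathcal O(-1)$.

Call a subbundle $\mathcal J\subset E(V_0)$ *suitable for* $\mathcal H$ if all the $\psi_k$ send $\mathcal J$ into $\mathcal H(1)$ and the map
$$H^0(\mathcal J\otimes\mathcal H)\to H^0\big((\Lambda^2\mathcal H)(1)\big)^n,\qquad\sigma\mapsto([\psi_k,\sigma])_k\tag{6.4}$$
is onto. By (iii), $E(V_0^{>0})$ is suitable for $\mathcal U$. It is therefore enough to show that a suitable $\mathcal J$ has rank at least $n(\operatorname{rk}\mathcal H-1)$. We argue by induction on $\operatorname{rk}\mathcal H$, the case of rank $1$ being trivial.

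Let $\mathcal J^{\ge t}$, $\mathcal H^{>-t}$ and so on denote terms of the Harder–Narasimhan filtrations. The subbundle $\mathcal J^{>0}\oplus\mathcal H$ is $\phi$-invariant. As in (6.1), there is $t>0$ such that $\mathcal Y=\mathcal H/\mathcal H^{>-t}$ has rank $y>\operatorname{rk}\mathcal J^{\ge t}$.

All sections of $\mathcal J\otimes\mathcal Y$ lie in $\mathcal J^{\ge t}\otimes\mathcal Y$. Evaluating (6.4) at $x$ and projecting to $(\Lambda^2\mathcal Y_x)^n$ gives
$$(y-1)y\ge n\binom y2 .$$
Since $n\ge3$, we get $y=1$ and $\mathcal J^{\ge t}=0$. So $\mathcal H'=\mathcal H^{>-t}$ has corank one, and all sections of $\mathcal J\otimes\mathcal H$ lie in $\mathcal J\otimes\mathcal H'$.

Let $\bar\psi_k:\mathcal J\to\mathcal Y(1)$ be induced by $\psi_k$. The map (6.4) followed by projection to $(\mathcal Y_x\otimes\mathcal H'_x)^n$ is onto, so the $n$ forms $\bar\psi_k(x)$ are linearly independent. The common kernel $\mathcal J'$ of the $\bar\psi_k$ therefore has corank $n$ in $\mathcal J$.

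The sections which (6.4) sends into $H^0((\Lambda^2\mathcal H')(1))^n$ are exactly those of $\mathcal J'\otimes\mathcal H'$. So $\mathcal J'$ is suitable for $\mathcal H'$, and the induction hypothesis concludes the proof. ∎

If $q$ is odd, Proposition 6.3 is the bound in the table. For $\mathrm{SO}_0(2p,2p')$ with $2\le p\le p'$, the space $V_1$ could also have dimension $p'$. When $n\ge3$ this would require $p\ge3(p'-1)$, which is impossible. So the bound in the table holds in this case too.

### 6.2. Exceptional groups

**Lemma 6.4.** *If the grading is the contact grading of $G_2$, $F_4$, $E_6$, $E_7$, $E_8$, then $n\le1,2,4,6,7$ respectively.*

*Proof.* By Lemma 5.2(a), $\mu$ is non-negative on at least $n$ roots of $\mathfrak g_1$.

By (2.1), a short root of $\mathfrak g_1$ has non-negative product with every root of $\mathfrak g_1$. So does $\beta+\beta'$, when $\beta,\beta'$ are long roots of $\mathfrak g_1$ with $\langle\beta,\beta'\rangle\le0$. By Lemma 5.3, $\mu$ is negative on all such vectors.

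Our $n$ roots are therefore long, with pairwise products $1$. Together with $\tilde\alpha$ they generate a subsystem of type $A_{n+1}$. For $G_2$, $E_7$ and $E_8$, the bound follows from the rank. For $F_4$ and $E_6$, it follows because the order of the Weyl group is prime to $5$ and to $7$ respectively. ∎

We now go through the groups. In each case $\mathfrak k$ is semisimple, so $u\ge1$. The algebra $\mathfrak g_0$ is a Levi subalgebra of both $\mathfrak k$ and $\mathfrak g$.

**The groups $E_{6(2)}$, $E_{7(-5)}$, $E_{8(-24)}$.** Here $\mathfrak k$ has type $A_1A_5$, $A_1D_6$, $A_1E_7$, and $\nu=20,32,56$. Suppose that $n\ge5,7,8$. Then (5.2) gives $u\le4,5,7$. Non-trivial flag varieties of $A_5$, $D_6$, $E_7$ have dimension at least $5,10,27$. So $u=1$ and the grading is the contact grading, contradicting Lemma 6.4.

**The group $F_{4(4)}$.** Here $\mathfrak k$ has type $A_1C_3$ and $\nu=14$. Suppose that $n\ge3$. Then (5.2) gives $u\le5$, so $u=1$ or $u=5$. The first case is excluded by Lemma 6.4. In the second, $\mathfrak g_0$ has type $A_1C_2$, which is not a subdiagram of $F_4$.

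**The group $G_{2(2)}$.** The three adapted gradings have $(r_1,r_2,\dots)$ equal to $(4,1)$, $(2,1,2)$ and $(2,1,1,1,1)$. They are excluded by Lemma 6.4, by (5.3) and by (5.2) respectively.

**The group $F_{4(-20)}$.** Here $\mathfrak k$ has type $B_4$ and $\nu=8$. By (5.2) we have $u<8$, so $u=7$ and $\mathfrak g_0$ has type $B_3$. Then $(r_1,r_2)=(8,7)$, contradicting (5.3).

**The groups $E_{7(7)}$ and $E_{8(8)}$.** Here $\mathfrak k$ has type $A_7$ and $D_8$, and $\nu=35$ and $64$. Inequality (5.2) gives $u\le16$ and $u\le31$. From the dimensions of the flag varieties of $K$, the type of $\mathfrak g_0$ is one of
$$A_6,\ A_1A_5,\ A_5,\ A_2A_4,\ A_3A_3\quad\text{for }E_7,\qquad\quad D_7,\ A_1D_6,\ D_6,\ A_7\quad\text{for }E_8 .$$
The types $A_3A_3$ and $A_1D_6$ are not subdiagrams of $E_7$ and $E_8$ respectively. The other types give the following gradings, in Bourbaki's numbering.

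| $\mathfrak g$ | $\mathfrak g_0$ | simple roots of degree 1 | $(r_1,r_2,\dots)$ |
|---|---|---|---|
| $E_7$ | $A_6$ | 2 | $(35,7)$ |
| $E_7$ | $A_1A_5$ | 3 | $(30,15,2)$ |
| $E_7$ | $A_5$ | 2, 7 | $(26,16,6)$ |
| $E_7$ | $A_5$ | 1, 2 | $(21,20,6,1)$ |
| $E_7$ | $A_5$ | 1, 3 | $(16,15,15,1,1)$ |
| $E_7$ | $A_2A_4$ | 5 | $(30,15,5)$ |
| $E_8$ | $D_7$ | 1 | $(64,14)$ |
| $E_8$ | $D_6$ | 1, 8 | $(44,33,12,1)$ |
| $E_8$ | $A_7$ | 2 | $(56,28,8)$ |

The condition $r_1+r_3+\cdots=\nu$ leaves four rows. Among these, $(30,15,5)$ and $(56,28,8)$ violate (5.3). The remaining two have depth $2$, so $\mu$ is negative on $\mathfrak g_2$. Then $\mathfrak g_1^{\ge0}$ is abelian. By Lemma 5.2(a), it has dimension at least $2r_2$ and satisfies $[f,\mathfrak g_1^{\ge0}]=\mathfrak g_2$.

For $(64,14)$, the space $\mathfrak g_1^{\ge0}\oplus\mathfrak g_2$ is an abelian subalgebra of dimension at least $42$. This is impossible, since abelian subalgebras of $E_8$ have dimension at most $36$ [Mal].

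For $(35,7)$, the bracket is the wedge product $\Lambda^3\mathbb C^7\times\Lambda^3\mathbb C^7\to\Lambda^6\mathbb C^7$. The roots of $\mathfrak g_1^{\ge0}$ form a family of at least $14$ pairwise intersecting triples in $\{1,\dots,7\}$. These triples have no common element, because $[f,\mathfrak g_1^{\ge0}]=\mathfrak g_2$. By the Hilton–Milner theorem [HM], such a family has at most $\binom62-\binom32+1=13$ members. This is a contradiction.

Thus $\Omega\ne\emptyset$ implies $s\le s(G)$ in all cases. The converse was proved in Section 3, and Theorem 1 follows. ∎
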